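\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[Tree-valued Fleming-Viot dynamics by grafting]
{{\Large Tree-valued Fleming-Viot dynamics by grafting}\\[3mm]
 {\large A short proof of well-posedness}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tree-valued Fleming-Viot dynamics describes how the genealogy of a
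large neutral population changes in time. Greven, Pfaffelhuber and
Winter characterized it by a well-posed martingale problem on the space
of ultra-metric measure spaces. The known constructions of its sample
paths use either tightness of Moran models or an infinite look-down
system.

We give a short proof which uses neither. The transition kernel grafts
a Kingman coalescent onto the current tree. Kolmogorov's criterion
yields continuous paths in a Hilbert cube containing the state space.
These paths stay in the state space because of a deterministic
inequality: grafting for time $t$ enlarges the diameter of a family by
at most $2t$.

Convergence of the Moran models and convergence to equilibrium follow
from the same kernel.
\end{abstract}

\maketitle

\section{Introduction}

In a population of constant size which evolves by resampling, the
genealogical distances between the living individuals form an
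ultra-metric. Together with the uniform distribution on the individuals
they define a tree which changes as time goes on. Greven, Pfaffelhuber
and Winter (\cite{GPW13}) introduced the infinite population version of
this process, the {\em tree-valued Fleming-Viot dynamics}. Their main
theorem says that its martingale problem is well-posed for every initial
distribution.

Uniqueness comes from duality with the Kingman coalescent. The difficult
part is the existence of a solution with c\`adl\`ag paths. The state
space is not locally compact, and convergence of all test functions does
not produce a limiting tree. For example, the uniform distribution on
$k$ points at mutual distance one has no limit as $k\to\infty$, although
the distances in a finite sample converge. Such a loss of mass has to be
excluded at all times simultaneously.

Two ways of doing this are known. In \cite{GPW13} the solution is a
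limit point of {\em Moran models}. This requires martingale problems for
the finite models, convergence of generators, and a compact containment
condition which controls ancestors and descendants uniformly in time and
in the population size. Moran approximation is also the route taken for
models with mutation and selection (\cite{DGP12}). The second way starts
from the {\em look-down process} (\cite{DK96}). It is sketched in
\cite[Remark~2.20]{GPW13} and was carried out by Gufler, for the much
larger class of $\Xi$-resampling mechanisms. He obtains versions of the
process from a representation of exchangeable ultra-metrics and a Markov
mapping theorem (\cite{Guf18a}). He then obtains the paths from uniform
convergence of empirical measures on a space containing all individuals
ever alive (\cite{Guf18b}).

Here we write down the transition kernel and check directly that its
Markov process has continuous paths. The kernel runs a Kingman
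coalescent for time $t$ and attaches the remaining lines to independent
points of the initial tree. Countably many polynomials embed the state
space into a Hilbert cube, where Kolmogorov's criterion applies. It
remains to see that the continuous path in the cube consists of trees.
At time zero this is the hypothesis. At a fixed positive time the tree
is compact. Moreover, a cover by sets of diameter $\ve$ is turned by the
kernel into a cover by equally many sets of diameter $\ve+2t$. Hence
finitely many fixed times control a whole interval $[a,b]$ with $a>0$.
This proves well-posedness (Theorem~\ref{T:1}) without any tightness
argument, and without following the mass of a family through time.
The two other main results of \cite{GPW13}, the Moran approximation
(Theorem~\ref{T:2}) and the long-term behavior (Theorem~\ref{T:3}), are
then short consequences.

Several ingredients are borrowed. The formula for the moments of the
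kernel is the duality relation of \cite{GPW13}, and our uniqueness proof
is the usual duality argument. The measure on the completed coalescent
is constructed as by Evans (\cite{Eva00}). Foutel-Rodier, Lambert and
Schertzer (\cite{FLS21}) define their evolving Kingman comb through a
semigroup of the same kind. Existence by duality appears in
\cite{Eva97} and is developed systematically by Depperschmidt, Greven
and Pfaffelhuber (\cite{DGP19}). They obtain regular paths on compact
state spaces and leave genealogy-valued processes to future work. A
fourth moment bound for polynomials is proposed, without proof, in
\cite[Remark~2.20]{GPW13}. That convergence of finite models needs no
compact containment once the limit is known to have regular paths is
used in \cite{Guf16}. Our contribution is the path argument of
Section~\ref{S:paths}, which joins these ideas into a complete proof
based on the coalescent alone. No result of \cite{GPW13} is assumed.

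\section{Main results (Theorems~\ref{T:1},~\ref{T:2} and~\ref{T:3})}
\label{S:results}

We fix the state space in Subsection~\ref{Sub:state} and state the
well-posedness theorem in Subsection~\ref{Sub:mp}. Its two companions
are stated in Subsections~\ref{Sub:moran} and~\ref{Sub:long}. Throughout,
$\gamma>0$ is the resampling rate, $[n]:=\{1,\dots,n\}$, and
$\|\cdot\|$ is the supremum norm.

\subsection{State space: ultra-metric measure spaces}
\label{Sub:state}

Consider triples $(X,r,\mu)$, where $(X,r)$ is a complete separable
ultra-metric space and $\mu$ is a Borel probability measure on $X$. Two
triples are identified if their supports are related by a
measure-preserving isometry. Pseudo-metrics are allowed, points at
distance zero being identified. Let $\U$ be the set of classes, and
$\U_c$ the subset of classes with compact support.

For $u\in\U$ let $\nu^u$ be the law of $(r(x_i,x_j))_{i<j}$, where
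$x_1,x_2,\dots$ are independent with law $\mu$. In the {\em Gromov-weak
topology}, $u_k\to u$ means that $\nu^{u_k}$ converges weakly to
$\nu^u$. We regard the elements of $\CR_n:=\R_+^{\binom n2}$ as
symmetric matrices with zero diagonal. A bounded continuous function
$\phi$ on $\CR_n$ defines the {\em polynomial}
\begin{equation}
  \Phi^\phi(u):=\int\nu^u(\dd r)\,\phi\big(r|_{[n]}\big).
\end{equation}
Write $\Pi^1$ for the set of all $\Phi^\phi$ with $n\ge2$ and
$\phi\in\mathcal C_b^1(\CR_n)$, that is, $\phi$ is bounded with bounded
continuous first derivatives. Using disjoint sets of indices one sees
that $\Pi^1$ is an algebra.

For $\ve>0$ let $M_\ve(u)\in\N\cup\{\infty\}$ be the supremum of the
number of points of $\mathrm{supp}(\mu)$ with mutual distances larger
than $\ve$. Then $M_\ve(u)\le k$ if and only if the open set
$\{r_{ij}>\ve\text{ for all }i<j\le k+1\}$ is $\nu^u$-null. So
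$\{M_\ve\le k\}$ is closed in $\U$. Further, $u\in\U_c$ if and only if
all $M_\ve(u)$ are finite, and the support has diameter at most $D$ if
and only if $M_D(u)=1$.

We quote two general facts on metric measure spaces.
\begin{itemize}
\item[(A)] The measure $\nu^u$ determines $u$, and $\U$ is Polish. See
  \cite[Proposition~2.6, Theorems~1 and~5]{GPW09}, and note that the
  ultra-metric inequality is a closed condition on $\nu^u$.
\item[(B)] A set $\Gamma\subseteq\U$ is relatively compact if its
  elements have uniformly bounded diameter and
  $\sup_{u\in\Gamma}M_\ve(u)<\infty$ for every $\ve>0$. This form of
  Gromov's compactness criterion is a special case of
  \cite[Proposition~7.1]{GPW09}.
\end{itemize}

For each $n$ choose countably many compactly supported $\mathcal C^1$
functions on $\CR_n$, bounded by one, whose span is dense in
$\mathcal C_0(\CR_n)$. Enumerate the resulting polynomials as
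$\Phi_1,\Phi_2,\dots$. Vague convergence of probability measures to a
probability measure is weak convergence. Hence, by (A),
\begin{equation}\label{e:iota}
  \iota:=(\Phi_m)_{m\in\N}:\ \U\to H:=[-1,1]^\N
  \quad\text{is a homeomorphism onto }\iota(\U).
\end{equation}
In particular, the algebra $\Pi^1$ generates the Borel $\sigma$-field
of $\U$. The monotone class theorem gives:
\begin{itemize}
\item[(C)] A finite measure on $\U$ is determined by its integrals of
  functions in $\Pi^1$. If these integrals depend measurably on a
  parameter, so do the integrals of all bounded Borel functions.
\end{itemize}

\subsection{The martingale problem (Theorem~\ref{T:1})}
\label{Sub:mp}

For $k\ne l$ in $[n]$ define $\theta_{k,l}:\CR_n\to\CR_n$ by
$(\theta_{k,l}r)_{ij}:=r_{c(i)c(j)}$, where $c(l)=k$ and $c(i)=i$ for
$i\ne l$. For $\phi\in\mathcal C_b^1(\CR_n)$ put
\begin{equation}\label{e:L}
  L\phi:=2\sum_{i<j}\frac{\partial\phi}{\partial r_{ij}}
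  +\frac\gamma2\sum_{k\ne l}\big(\phi\circ\theta_{k,l}-\phi\big),
  \qquad
  \Omega^\uparrow\Phi^\phi:=\Phi^{L\phi}.
\end{equation}
We shall see in \eqref{e:forward} that $\Phi^{L\phi}$ depends on $\phi$
only through the function $\Phi^\phi$.

\begin{definition}[Martingale problem]
Let $\mathbf P_0$ be a probability measure on $\U$. A solution of the
$(\mathbf P_0,\Omega^\uparrow,\Pi^1)$-martingale problem is the law of a
c\`adl\`ag $\U$-valued process $\CU$ such that $\CU_0$ has law
$\mathbf P_0$ and
\[
  \Phi(\CU_t)-\int_0^t\dd s\,\Omega^\uparrow\Phi(\CU_s),\qquad t\ge0,
\]
is a martingale in the filtration $(\CF_t)_{t\ge0}$ of $\CU$, for every
$\Phi\in\Pi^1$.
\end{definition}

\begin{theorem}[Well-posedness]\label{T:1}
For every probability measure $\mathbf P_0$ on $\U$, the
$(\mathbf P_0,\Omega^\uparrow,\Pi^1)$-martingale problem has exactly one
solution.
\end{theorem}

The solution is the {\em tree-valued Fleming-Viot dynamics}. The proof
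also yields its basic properties.

\begin{proposition}[Paths and Feller property]\label{P:prop}
Almost surely, $\CU$ is continuous and $\CU_t\in\U_c$ for all $t>0$.
Moreover, $\CU$ is a Markov process whose semigroup preserves
$\mathcal C_b(\U)$.
\end{proposition}

\subsection{Particle approximation (Theorem~\ref{T:2})}
\label{Sub:moran}

The {\em Moran matrix of size $N$} is the following $\CR_N$-valued
process $R$. Each ordered pair $k\ne l$ carries a Poisson process of
rate $\gamma/2$. These processes are independent of each other and of
$R_0$. At a point of the process of $(k,l)$, individual $l$ is replaced
by a child of $k$, and $\theta_{k,l}$ is applied to $R$. In between, all
off-diagonal entries grow at speed $2$. If $R_0$ is a
pseudo-ultra-metric, so is $R_t$. The class $\CU^N_t$ of
$([N],R_t,\frac1N\sum_i\delta_i)$ then defines the {\em tree-valued
Moran dynamics}.

\begin{theorem}[Moran approximation]\label{T:2}
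Let $\CU$ be the tree-valued Fleming-Viot dynamics. If
$\CU^N_0\Rightarrow\CU_0$ in $\U$ as $N\to\infty$, then
$\CU^N\Rightarrow\CU$ in the Skorohod space
$\mathcal D_\U([0,\infty))$.
\end{theorem}

\subsection{Long-term behavior (Theorem~\ref{T:3})}
\label{Sub:long}

The {\em Kingman coalescent} starts from the partition of $\N$ into
singletons, and each pair of blocks merges at rate $\gamma$. Let
$T_{ij}$ be the time at which $i$ and $j$ first share a block. We use
the following classical properties (\cite{Kin82},
\cite[Sections~2.3 and~4.1]{Ber06}). The coalescent is exchangeable, and
its restriction to $[n]$ follows the same rule. The mean time needed to
reach $k$ blocks is $2/(\gamma k)$. At a fixed positive time there are,
almost surely, finitely many blocks, and each has an asymptotic
frequency.

The {\em Kingman measure tree} $\CU_\infty$ is the limit in $\U$ of
$([N],(2T_{ij}),\frac1N\sum_i\delta_i)$ as $N\to\infty$. Its existence
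is part of the proof of Proposition~\ref{P:kernel}.

\begin{theorem}[Equilibrium]\label{T:3}
For every initial distribution and all measurable $A\subseteq\U$,
\[
  \big|\mathbf P\{\CU_t\in A\}-\mathbf P\{\CU_\infty\in A\}\big|
  \le\frac2{\gamma t},\qquad t>0.
\]
The law of $\CU_\infty$ is the only invariant distribution.
\end{theorem}

\subsubsection*{Outline}
Section~\ref{S:dual} constructs the transition kernel, and
Section~\ref{S:paths} shows that its Markov process has a continuous
modification. The theorems are deduced in Section~\ref{S:proofs}.

\section{Duality and the transition kernel}
\label{S:dual}

The operator $L$ on $\CR_n$ is the generator of the Moran matrix of size
$n$. We first record the properties of its semigroup, and then lift this
semigroup to $\U$.

\subsection*{The dual semigroup}
Follow the ancestral lines of the Moran model backwards from time $t$.
Any two of them merge at rate $\gamma/2+\gamma/2$, so they form a
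Kingman coalescent, whose merger times we again call $T_{ij}$. If $a_i$
is the ancestor of $i$ at time $0$, then
\begin{equation}\label{e:back}
  R_t(i,j)=2(T_{ij}\wedge t)+R_0(a_i,a_j).
\end{equation}
For $\phi\in\mathcal C_b(\CR_n)$ put
$S_t\phi(r):=\E[\phi(R_t)\,|\,R_0=r]$, where $R$ has size $n$.

\begin{lemma}[Dual semigroup]\label{L:S}
The semigroup $(S_t)_{t\ge0}$ preserves $\mathcal C_b(\CR_n)$ and
$\mathcal C_b^1(\CR_n)$. For $\phi\in\mathcal C_b^1(\CR_n)$,
\begin{equation}\label{e:S}
  S_t\phi-\phi=\int_0^t\dd s\,S_sL\phi,
  \qquad LS_t\phi=S_tL\phi.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e:back}, each entry of $R_t$ is a random shift of an entry of
$R_0$, so we may take limits and derivatives under the expectation. The
first identity is Dynkin's formula for a linear motion with jumps at
constant rate. It shows that $h^{-1}(S_h\psi-\psi)\to L\psi$ boundedly
and pointwise as $h\downarrow0$, for all $\psi\in\mathcal C_b^1(\CR_n)$.
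The second identity now follows from $S_hS_t\phi=S_tS_h\phi$.
\end{proof}

\subsection*{Grafting a coalescent onto a tree}
Fix $t>0$ and $u\in\U$, represented by $(X,r,\mu)$ with
$X=\mathrm{supp}(\mu)$. Run the Kingman coalescent on $\N$. Given the
coalescent, attach independent points with law $\mu$ to its blocks at
time $t$. Let $x_i$ be the point attached to the block of $i$, and set
\begin{equation}\label{e:graft}
  \rho(i,j):=2(T_{ij}\wedge t)+r(x_i,x_j),\qquad i,j\in\N.
\end{equation}
Within a block $\rho$ equals $2T_{ij}\le2t$, and between blocks it
equals $2t+r(x_i,x_j)$. Hence $\rho$ is an exchangeable random
ultra-metric on $\N$.

\begin{proposition}[Transition kernel]\label{P:kernel}
The spaces $([N],\rho,\frac1N\sum_i\delta_i)$ converge almost surely to
some $\CV\in\U_c$. Let $Q_t(u,\cdot)$ be the law of $\CV$, and
$Q_0(u,\cdot):=\delta_u$. Then $(Q_t)_{t\ge0}$ is a semigroup of
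probability kernels on $\U$ with the following properties.
\begin{itemize}
\item[(i)] For $\phi\in\mathcal C_b(\CR_n)$,
  \begin{equation}\label{e:dual}
    Q_t\Phi^\phi(u)=\E\big[\phi(\rho|_{[n]})\big]=\Phi^{S_t\phi}(u).
  \end{equation}
\item[(ii)] Almost surely, $M_{\ve+2t}(\CV)\le M_\ve(u)$ for all
  $\ve>0$.
\end{itemize}
\end{proposition}

\begin{proof}
At each time $h=t/m$, $m\in\N$, the coalescent has finitely many blocks,
and these have $\rho$-diameter at most $2h$. So the completion $K$ of
$(\N,\rho)$ is compact. A continuous function on $K$ is, on $\N$, a
uniform limit of functions which are constant on the blocks of such a
partition. Since the blocks have frequencies, its averages over $[N]$
converge. Thus $\frac1N\sum_{i\le N}\delta_i$ converges weakly to a
probability measure on $K$. This gives the limit $\CV\in\U_c$.

(i) With probability tending to one as $N\to\infty$, $n$ independent
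uniform elements of $[N]$ are distinct. The first equality therefore
follows from exchangeability and bounded convergence. For the second,
start the Moran matrix of size $n$ from the distances of $n$ independent
points with law $\mu$. Distinct ancestors in \eqref{e:back} then carry
independent points, so $R_t$ has the law of $\rho|_{[n]}$.

By \eqref{e:dual} and (C), $Q_t(u,\cdot)$ depends only on the class $u$,
and it does so measurably. Also
$Q_sQ_t\Phi^\phi=\Phi^{S_sS_t\phi}=Q_{s+t}\Phi^\phi$, whence
$Q_sQ_t=Q_{s+t}$.

(ii) Suppose that $k$ points of $K$ have mutual distances larger than
$\ve+2t$. By density we may take them in $\N$. By \eqref{e:graft}, the
attached points of $X$ have mutual distances larger than $\ve$.
\end{proof}

Integrating \eqref{e:S} against $\nu^u$ and using \eqref{e:dual}, we
find
\begin{equation}\label{e:forward}
  Q_t\Phi^\phi-\Phi^\phi=\int_0^t\dd s\,Q_s\Phi^{L\phi},
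  \qquad \phi\in\mathcal C_b^1(\CR_n).
\end{equation}
In particular, $\Phi^{L\phi}$ is the derivative of $Q_t\Phi^\phi$ at
$t=0$, and $\Omega^\uparrow$ is well defined.

\section{The Markov process has continuous paths}
\label{S:paths}

We need a single estimate. It holds because one merger can affect at
most two out of four disjoint samples.

\begin{lemma}[Fourth moments]\label{L:four}
For each $\Phi\in\Pi^1$ there is a constant $C$ such that
\[
  \int Q_h(u,\dd v)\,\big(\Phi(v)-\Phi(u)\big)^4\le Ch^2,
  \qquad u\in\U,\ h>0.
\]
\end{lemma}

\begin{proof}
Let $\Phi=\Phi^\phi$ with $\phi\in\mathcal C_b^1(\CR_n)$, and split
$[4n]$ into four consecutive groups $I_1,\dots,I_4$ of size $n$. By
\eqref{e:dual} with $t=h$, the integral equals $\E[F_1F_2F_3F_4]$, where
\[
  F_b:=\phi(\rho|_{I_b})-\Phi(u),\qquad |F_b|\le2\|\phi\|.
\]
Condition on the coalescent restricted to $[4n]$ up to time $h$. Two or
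more mergers occur with probability at most $(\gamma\binom{4n}2h)^2$.
Otherwise at least two of the groups consist of singleton blocks. For
such a group, $F_b$ is conditionally independent of the other three
factors, and $\rho|_{I_b}$ is a sample from $\nu^u$ with all
off-diagonal entries increased by $2h$. The conditional mean of $F_b$ is
thus at most $2h\sum_{i<j}\|\partial\phi/\partial r_{ij}\|$ in absolute
value. Both cases contribute $O(h^2)$, uniformly in $u$.
\end{proof}

\begin{proposition}[Continuous modification]\label{P:paths}
Every Markov process $\CU$ with transition kernels $(Q_t)_{t\ge0}$ has a
modification which is continuous in $\U$ and lies in $\U_c$ at all
positive times.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:four} and Kolmogorov's criterion, applied to each
coordinate, $(\iota(\CU_t))_{t\ge0}$ has a continuous modification $Y$
with values in $H$. By Proposition~\ref{P:kernel} there is an event of
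probability one on which, for all rational $q\ge0$ and $\ve>0$,
\begin{equation}\label{e:mono}
\begin{gathered}
  Y_q=\iota(\CU_q),\qquad \CU_q\in\U_c\ \text{ if }q>0,\\
  M_{\ve+2(q-p)}(\CU_q)\le M_\ve(\CU_p)
  \ \text{ for all rational }p\in[0,q].
\end{gathered}
\end{equation}
The rest of the argument is deterministic, on this event.

Fix rationals $0<a<b$ and let
$\Gamma:=\{\CU_q:q\in[a,b]\cap\mathbb Q\}$. For rational $\ve>0$, each
$q\in[a,b]$ lies at most $\ve$ to the right of one of the finitely many
times $a+j\ve\le b$, $j=0,1,\dots$. So \eqref{e:mono} gives
\[
  \sup_{v\in\Gamma}M_{3\ve}(v)
  \le\max_{j:\,a+j\ve\le b}M_\ve(\CU_{a+j\ve})<\infty.
\]
Choose a rational $D$ with $M_D(\CU_a)=1$. Then \eqref{e:mono} also
shows that all elements of $\Gamma$ have diameter at most $D+2(b-a)$.
By (B), the closure $\overline\Gamma$ is compact. It is contained in
$\U_c$, because the sets $\{M_{3\ve}\le k\}$ are closed.

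The compact set $\iota(\overline\Gamma)$ is closed in $H$ and contains
$Y_q$ for all rational $q\in[a,b]$. By continuity it contains $Y_t$ for
all $t\in[a,b]$. Hence $Y_t\in\iota(\U_c)$ for every $t>0$, while
$Y_0=\iota(\CU_0)$. By \eqref{e:iota}, $t\mapsto\iota^{-1}(Y_t)$ is
continuous on $[0,\infty)$. This is the required modification.
\end{proof}

\begin{remark}[The initial time]
If $\CU_0$ is not compact, the bounds on $M_\ve$ need not be uniform as
$a\downarrow0$. This does no harm. Continuity at $t=0$ already holds in
$H$, and it transfers to $\U$ because $Y_0$ is known to be a tree. In a
tightness proof on $\U$, by contrast, small times have to be controlled
uniformly. \hfill$\qed$
\end{remark}

\section{Proofs of the main results
(Theorems~\ref{T:1},~\ref{T:2},~\ref{T:3})}
\label{S:proofs}

\begin{proof}[Proof of Theorem~\ref{T:1}]
{\em Existence.} Since $\U$ is Polish, Kolmogorov's extension theorem
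provides a Markov process $\CU$ with initial law $\mathbf P_0$ and
kernels $(Q_t)_{t\ge0}$. By Proposition~\ref{P:paths} we may take it
continuous. For $\Phi\in\Pi^1$, the Markov property and
\eqref{e:forward} give
\[
  \E\big[\Phi(\CU_{s+t})\,\big|\,\CF_s\big]-\Phi(\CU_s)
  =\int_0^t\dd a\,Q_a\Omega^\uparrow\Phi(\CU_s)
  =\E\Big[\int_0^t\dd a\,\Omega^\uparrow\Phi(\CU_{s+a})\,\Big|\,\CF_s\Big].
\]
So $\CU$ is a solution.

{\em Uniqueness.} Let $\CU$ be any solution. We argue as in
\cite[Lemma~4.4.10]{EK86}. Fix $s\ge0$, a bounded $\CF_s$-measurable
$Z$, and $\phi\in\mathcal C_b^1(\CR_n)$. For $a,b\ge0$ put
\[
  f(a,b):=\E\big[Z\,\Phi^{S_b\phi}(\CU_{s+a})\big],\qquad
  g(a,b):=\E\big[Z\,\Phi^{S_bL\phi}(\CU_{s+a})\big].
\]
The function $g$ is bounded and measurable. The martingale property for
$\Phi^{S_b\phi}\in\Pi^1$ and the two identities in \eqref{e:S} yield
\[
  f(a,b)=f(0,b)+\int_0^a\dd a'\,g(a',b)
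        =f(a,0)+\int_0^b\dd b'\,g(a,b').
\]
Integrating $g$ over the triangle $\{a+b\le t\}$ in both orders gives
\[
  \int_0^t\dd b\,\big(f(t-b,b)-f(0,b)\big)
  =\int_0^t\dd a\,\big(f(a,t-a)-f(a,0)\big).
\]
The first terms on the two sides cancel. As $f(\cdot,0)$ and
$f(0,\cdot)$ are continuous, differentiating in $t$ shows that
$f(t,0)=f(0,t)$. By \eqref{e:dual} this reads
\[
  \E\big[Z\,\Phi^\phi(\CU_{s+t})\big]=\E\big[Z\,Q_t\Phi^\phi(\CU_s)\big].
\]
By (C), $\CU$ is a Markov process with kernels $(Q_t)_{t\ge0}$. Together
with $\mathbf P_0$ this determines its law.
\end{proof}

Below we use a consequence of the Portmanteau theorem. If random
elements and their limit take values in a subspace of a metric space,
then convergence in distribution in the subspace and in the whole space
are equivalent.

\begin{proof}[Proof of Proposition~\ref{P:prop}]
Only the last assertion remains to be shown. If $u_k\to u$, then
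$Q_t\Phi(u_k)\to Q_t\Phi(u)$ for all $\Phi\in\Pi^1$, by \eqref{e:dual}.
By the Stone-Weierstrass theorem the images of $Q_t(u_k,\cdot)$ under
$\iota$ converge weakly on $H$ to the image of $Q_t(u,\cdot)$. Hence
$Q_t(u_k,\cdot)\Rightarrow Q_t(u,\cdot)$ on $\U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:2}]
Let $\CF^N_s$ be generated by $R_0$ and the Poisson processes up to time
$s$. Choose $n\le N$ distinct individuals uniformly at time $s+h$ and
follow their lines back to time $s$. The lines form a Kingman
coalescent. Given the mergers and $\CF^N_s$, their ancestors are a
uniform sample without replacement, by symmetry under permutations of
$[N]$. So the distances of the chosen individuals are given by
\eqref{e:graft} with $u=\CU^N_s$ and $t=h$, except that the points are
drawn without replacement. A sample of size at most $n$ drawn with
replacement contains a repetition with probability at most
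$\binom n2/N$. Using this at times $s+h$ and $s$, we obtain for
$\phi\in\mathcal C_b(\CR_n)$
\begin{equation}\label{e:approx}
  \Big|\E\big[\Phi^\phi(\CU^N_{s+h})\,\big|\,\CF^N_s\big]
  -Q_h\Phi^\phi(\CU^N_s)\Big|\le\frac{2n^2\|\phi\|}N.
\end{equation}

Let $0\le t_1<\dots<t_k$ and $\Psi_1,\dots,\Psi_k\in\Pi^1$. Since
$\Pi^1$ is an algebra which is preserved by $Q_t$, it contains
$\Psi:=Q_{t_1}(\Psi_1Q_{t_2-t_1}(\Psi_2\cdots Q_{t_k-t_{k-1}}\Psi_k))$.
Applying \eqref{e:approx} $k$ times gives
\[
  \E\Big[\prod_j\Psi_j(\CU^N_{t_j})\Big]
  =\E\big[\Psi(\CU^N_0)\big]+O(1/N)
  \longrightarrow\E\big[\Psi(\CU_0)\big]
  =\E\Big[\prod_j\Psi_j(\CU_{t_j})\Big].
\]
By the Stone-Weierstrass theorem, the finite-dimensional distributions
of $Y^N:=\iota(\CU^N)$ converge to those of $Y:=\iota(\CU)$.

Metrize $H$ by $d(y,y')^2:=\sum_m2^{-m}(y_m-y'_m)^2$. Apply
\eqref{e:approx} to $\Phi_m$ and $\Phi_m^2$, and use Lemma~\ref{L:four}
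with the Cauchy-Schwarz inequality. This gives constants $C_m$ such
that, for $s\ge0$ and $0\le h\le\delta$,
\[
  \E\big[d(Y^N_{s+h},Y^N_s)^2\,\big|\,\CF^N_s\big]
  \le c_N(\delta):=\sum_m2^{-m}\min\big\{4,\,C_m(\delta+1/N)\big\}.
\]
Here $\lim_{\delta\to0}\limsup_{N\to\infty}c_N(\delta)=0$. For
c\`adl\`ag processes in a compact metric space, such a bound implies
relative compactness in the Skorohod space
(\cite[Theorem~3.8.6 and Remark~3.8.7]{EK86}). With the convergence of
finite-dimensional distributions it follows that $Y^N\Rightarrow Y$ in
$\mathcal D_H([0,\infty))$ (\cite[Theorem~3.7.8]{EK86}).

The Skorohod topology depends only on the topology of the state space,
and not on its metric (\cite{Jak86}). So $\iota$ identifies
$\mathcal D_\U([0,\infty))$ with a subspace of
$\mathcal D_H([0,\infty))$. This subspace contains the paths of $Y^N$
and, by Theorem~\ref{T:1}, those of $Y$. Hence $\CU^N\Rightarrow\CU$.
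\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:3}]
If the coalescent has a single block at time $t$, then \eqref{e:graft}
reduces to $\rho(i,j)=2T_{ij}$, and $\CV=\CU_\infty$ whatever $u$ is. By
Markov's inequality this fails with probability at most $2/(\gamma t)$,
which proves the bound. Thus $\mathbf P_0Q_t$ converges in total
variation to the law of $\CU_\infty$, for every $\mathbf P_0$. Since
$\mathbf P_0Q_tQ_s=\mathbf P_0Q_{t+s}$, this law is invariant. Taking
$\mathbf P_0$ invariant shows that there is no other.
\end{proof}

\begin{thebibliography}{GPW13}

\bibitem[Ber06]{Ber06}
J.~Bertoin.
\newblock {\em Random Fragmentation and Coagulation Processes}.
\newblock Cambridge University Press, 2006.

\bibitem[DGP12]{DGP12}
A.~Depperschmidt, A.~Greven and P.~Pfaffelhuber.
\newblock Tree-valued Fleming-Viot dynamics with mutation and selection.
\newblock {\em Ann. Appl. Probab.}, 22:2560--2615, 2012.

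\bibitem[DGP19]{DGP19}
A.~Depperschmidt, A.~Greven and P.~Pfaffelhuber.
\newblock Duality and the well-posedness of a martingale problem.
\newblock arXiv:1904.01564, 2019.

\bibitem[DK96]{DK96}
P.~Donnelly and T.~G. Kurtz.
\newblock A countable representation of the Fleming-Viot measure-valued
diffusion.
\newblock {\em Ann. Probab.}, 24:698--742, 1996.

\bibitem[EK86]{EK86}
S.~N. Ethier and T.~G. Kurtz.
\newblock {\em Markov Processes: Characterization and Convergence}.
\newblock Wiley, 1986.

\bibitem[Eva97]{Eva97}
S.~N. Evans.
\newblock Coalescing Markov labelled partitions and a continuous sites
genetics model with infinitely many types.
\newblock {\em Ann. Inst. H. Poincar\'e Probab. Statist.}, 33:339--358,
1997.

\bibitem[Eva00]{Eva00}
S.~N. Evans.
\newblock Kingman's coalescent as a random metric space.
\newblock In {\em Stochastic Models (Ottawa, 1998)}, CMS Conf. Proc. 26,
pages 105--114. Amer. Math. Soc., 2000.

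\bibitem[FLS21]{FLS21}
F.~Foutel-Rodier, A.~Lambert and E.~Schertzer.
\newblock Exchangeable coalescents, ultrametric spaces, nested
interval-partitions: a unifying approach.
\newblock {\em Ann. Appl. Probab.}, 31, 2021. arXiv:1807.05165.

\bibitem[GPW09]{GPW09}
A.~Greven, P.~Pfaffelhuber and A.~Winter.
\newblock Convergence in distribution of random metric measure spaces
($\Lambda$-coalescent measure trees).
\newblock {\em Probab. Theory Related Fields}, 145:285--322, 2009.

\bibitem[GPW13]{GPW13}
A.~Greven, P.~Pfaffelhuber and A.~Winter.
\newblock Tree-valued resampling dynamics: martingale problems and
applications.
\newblock {\em Probab. Theory Related Fields}, 155:789--838, 2013.
arXiv:0806.2224.

\bibitem[Guf16]{Guf16}
S.~Gufler.
\newblock Invariance principles for tree-valued Cannings chains.
\newblock arXiv:1608.08203, 2016.

\bibitem[Guf18a]{Guf18a}
S.~Gufler.
\newblock A representation for exchangeable coalescent trees and
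generalized tree-valued Fleming-Viot processes.
\newblock {\em Electron. J. Probab.}, 23(41):1--42, 2018.

\bibitem[Guf18b]{Guf18b}
S.~Gufler.
\newblock Pathwise construction of tree-valued Fleming-Viot processes.
\newblock {\em Electron. J. Probab.}, 23(42):1--58, 2018.

\bibitem[Jak86]{Jak86}
A.~Jakubowski.
\newblock On the Skorokhod topology.
\newblock {\em Ann. Inst. H. Poincar\'e Probab. Statist.}, 22:263--285,
1986.

\bibitem[Kin82]{Kin82}
J.~F.~C. Kingman.
\newblock The coalescent.
\newblock {\em Stochastic Process. Appl.}, 13:235--248, 1982.

\end{thebibliography}

\end{document}
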